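\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm,enumerate,hyperref}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hypo}[thm]{Hypothesis}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\def\G{\Gamma}
\def\K{\mathbf{K}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cdc}{B}
\DeclareMathOperator{\vertex}{V}
\DeclareMathOperator{\re}{Re}
\newcommand{\sg}[1]{\langle {#1}\rangle}
\newcommand{\word}[1]{\mathsf{#1}}
\title[Unstable Rose Window graphs]
{A short proof of Wilson's conjecture on unstable Rose Window graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph $\G$ is unstable if $\G\times\K_2$ has automorphisms that do not come from its
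two factors. Wilson conjectured in 2008 that, apart from trivial examples, the unstable
Rose Window graphs fall into nine explicit families. Ahanjideh, Kov\'acs and Kutnar proved
this using the classification of edge-transitive Rose Window graphs, permutation group
theory and computer calculations. We give a short self-contained proof of their theorem
that needs none of these. It rests on the null space of the adjacency matrix and on
cycles of length $4$ and $6$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The \emph{canonical double cover} of a finite simple graph $\G$ is the graph
$\cdc(\G)=\G\times\K_2$ on $\vertex(\G)\times\Z_2$ in which $(w,0)$ and $(w',1)$ are joined
whenever $w$ and $w'$ are adjacent in $\G$. The automorphisms of $\G$, acting on the first
coordinate, and the involution
$$
\beta:(w,j)\mapsto(w,j+1)
$$
generate a copy of $\aut(\G)\times\Z_2$ in $\aut(\cdc(\G))$. Its members are the
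\emph{expected} automorphisms. Following Maru\v{s}i\v{c}, Scapellato and Zagaglia
Salvi~\cite{MSZ}, one calls $\G$ \emph{stable} if $\cdc(\G)$ has no other automorphisms, and
\emph{unstable} if it has. An unstable graph is \emph{non-trivially unstable} if it is
connected and non-bipartite and has no \emph{twins}, that is, no two vertices with equal
neighborhoods.

Wilson~\cite{W2} proposed lists of the non-trivially unstable members of four classes of
graphs. His list of circulants turned out to be incomplete~\cite{QXZ19}, while the
generalized Petersen graphs were settled in~\cite{QXZ21} and the toroidal grids
in~\cite{WM}. The remaining class is the subject of this paper.

\begin{defi}[\cite{W1}]
For $n\ge 3$ and non-zero $a,r\in\Z_n$, the \emph{Rose Window graph} $R_n(a,r)$ has $2n$
vertices $u_i,v_i$ ($i\in\Z_n$), with adjacencies
$$
u_i\sim u_{i+1},\qquad v_i\sim v_{i+r},\qquad u_i\sim v_i\sim u_{i+a}.
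$$
\end{defi}

\begin{table}[t]
\renewcommand{\arraystretch}{1.25}
{\small
\begin{tabular}{|c|c|l|}\hline
family & $(n,a,r)$ & conditions\\ \hline
W1 & $(4m,2m,r)$ & none\\ \hline
W2 & $(2m,m+2,m+1)$ & none\\ \hline
W3 & $(m,2d,1)$ & $m\ge5$ odd; $d^2\equiv\pm1$ and $d\not\equiv\pm1\pmod m$\\ \hline
W4 & $(2m,a,m-1)$ & $a\ne m$\\ \hline
W5 & $(8m,a,2m)$ & $a$ even\\ \hline
W6 & $(4m,m,r)$ & $m\ge3$ odd; $r$ odd\\ \hline
W7 & $(2m,m,m-1)$ & $m$ odd\\ \hline
W8 & $(2m,m,r)$ & $m$ odd; $r$ even; $r^2\equiv\pm1$ and $r\not\equiv\pm1\pmod m$\\ \hline
W9 & $(2m,a,m-s)$ & $a<m$; $s^2\equiv1$ and $sa\equiv-a\pmod n$\\ \hline
\end{tabular}}
\medskip
\caption{Wilson's families of unstable graphs $R_n(a,r)$.}\label{tab}
\end{table}

Wilson's unstable examples in this class are shown in Table~\ref{tab}.

\begin{conj}[\cite{W2}]
Up to isomorphism, the families W1--W9 contain all non-trivially unstable Rose Window
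graphs.
\end{conj}

Ahanjideh, Kov\'acs and Kutnar established the conjecture in the following sharper form.

\begin{thm}[{\cite[Theorem~1.3]{AKK}}]\label{main}
A non-trivially unstable graph $\G=R_n(a,r)$ is isomorphic to a member of
\begin{enumerate}[{\rm (i)}]
\item W3, if $n$ is odd;
\item W1 or one of W4--W9, if $n$ is even and $\cdc(\G)$ is not edge-transitive;
\item W2 or W4, if $n$ is even and $\cdc(\G)$ is edge-transitive.
\end{enumerate}
\end{thm}

Their proof is the only one we know of. It depends on the classification of the
edge-transitive Rose Window graphs~\cite{KKM}, on the automorphism groups of the remaining
ones~\cite{DKM}, on the structure of vertex stabilizers in tetravalent arc-transitive
graphs, and on a bound for core-free cyclic subgroups~\cite{HK,L}. It also contains two
inductions over quotient graphs, whose initial cases are checked by computer.

The purpose of this paper is to prove Theorem~\ref{main} without any of these tools. The
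difficulty lies in the edge-transitive covers, and we treat these for odd and even $n$ at
once. The projection onto the null space of $\cdc(\G)$ shows that its automorphisms
preserve either the natural decomposition into cycles or, up to reversal, an orientation
(Lemma~\ref{structure}). In both cases an inspection of hexagons gives
$2r\equiv\pm2\pmod n$ when $\G$ is unstable (Lemma~\ref{hexagons}), and cases (i) and (iii)
follow in a few lines.

Several ingredients have earlier sources. Our treatment of case (ii) is a condensed
version of the one in~\cite{AKK}, from which we take the ideas of fixing a rim cycle
pointwise and of conjugating the rotations. Telling edges apart by counting short cycles
goes back to Frucht, Graver and Watkins~\cite{FGW}, and invariant orientations are a
standard tool for tetravalent graphs~\cite{M}. The equation for the null space of a Rose
Window graph was analyzed by Damnjanovi\'c, Ba\v{s}i\'c, Pisanski and \v{Z}itnik~\cite{DBPZ}
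in their work on nut graphs, and the three types of solutions in Lemma~\ref{types}
already appear in their classification. Rozman~\cite{R} uses the same null space to study
distance magic labelings. As far as we know, its use in Lemma~\ref{structure} is new.

\section{Preliminaries}\label{sec:known}
Equations involving $a$ and $r$ are read in $\Z_n$, and we speak of the parity of a
residue only when $n$ is even. A \emph{$k$-path} is a path with $k$ edges. We begin with two
well-known propositions; see \cite{AKK,W1}.

\begin{prop}\label{expected}
If $\G$ is connected and non-bipartite, then $\cdc(\G)$ is connected, and its expected
automorphisms are precisely those that commute with $\beta$.
\end{prop}
\begin{proof}
Any two vertices of $\G$ are joined by walks of both parities, so $\cdc(\G)$ is connected.
After multiplication by $\beta$ if necessary, an automorphism therefore has the form
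$(w,j)\mapsto(f_j(w),j)$. It commutes with $\beta$ if and only if $f_0=f_1$, and in that case
$f_0\in\aut(\G)$.
\end{proof}

\begin{prop}\label{basic}
The four graphs $R_n(\pm a,\pm r)$ are isomorphic. They are bipartite if $n$ and $a$ are even
and $r$ is odd, and they have twins if $a=\pm2$ and $r=\pm1$.
\end{prop}
\begin{proof}
The sign of $r$ does not affect the graph, and negating all subscripts changes the sign of
$a$. For the second claim, color $u_i$ by $i$ and $v_i$ by $i+1$ modulo $2$. Finally, $u_0$
and $v_{-1}$ are twins in $R_n(2,1)$.
\end{proof}

We also need three elementary lemmas.

\begin{lem}\label{four}
If a real symmetric $4\times4$ matrix $(N_{ij})$ has constant diagonal and constant row
sums, then $N_{12}=N_{34}$.
\end{lem}
\begin{proof}
The first two row sums minus the last two equal $2N_{12}-2N_{34}$.
\end{proof}

\begin{lem}\label{swap}
Let $\ell\ge3$ and $k\in\Z_\ell$. If a permutation $f$ of $\Z_\ell$ satisfies
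$f(x+1)-f(x)\in\{\pm k\}$ and $f(x+k)-f(x)\in\{\pm1\}$ for all $x$, then $k^2=\pm1$.
\end{lem}
\begin{proof}
Since $f(x+2)\ne f(x)$, the difference $f(x+1)-f(x)$ is constant. Hence
$f(k)-f(0)=\pm k^2$.
\end{proof}

For a root of unity $\xi$ of order $d$, let $T(\xi)$ be the mean of its Galois conjugates.
Thus $T(\xi)=\mu(d)/\varphi(d)$, where $\mu$ and $\varphi$ are the functions of M\"obius and
Euler. Consequently,
\begin{equation}\label{eq:T}
T(\xi)=1,\,-1,\,-\tfrac12,\,\tfrac12,\,\tfrac14~\text{ for }~d=1,2,3,6,10,\qquad
-\tfrac14\le T(\xi)<\tfrac14~\text{ otherwise.}
\end{equation}
The next lemma is a special case of classical results on sums of cosines~\cite{CJ,Wl}. We
prove it by the usual averaging argument.

\begin{lem}\label{cosines}
If $\xi_1,\xi_2,\xi_3\ne1$ are roots of unity whose real parts add up to $1$, then their
orders are $6,6,4$ or $6,10,10$, up to rearrangement.
\end{lem}
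\begin{proof}
Averaging $\sum(\xi_i+\xi_i^{-1})=2$ over the Galois group gives $\sum T(\xi_i)=1$. By
\eqref{eq:T}, some $\xi_i$ has order $6$, and so has real part $\frac12$. If a second one has
order $6$, then the third has real part $0$ and order $4$. Otherwise the two remaining
values of $T$ are at most $\frac14$ and add up to $\frac12$, so both roots have order $10$.
\end{proof}

\section{On the double cover of a Rose Window graph}\label{sec:cover}
For the rest of the paper, $\G=R_n(a,r)$ is non-trivially unstable, $X=\cdc(\G)$ and
$G=\aut(X)$. By Proposition~\ref{basic},
\begin{equation}\label{eq:nonbip}
\text{if $n$ and $a$ are even, then $r$ is even.}
\end{equation}

\subsection{Coordinates and the three kinds of cycles}
In the group $A=\Z_n\times\Z_2$ put
$$
g=(1,1),\qquad h=(r,1),\qquad c=(a,0),\qquad b=(0,1).
$$
For $x=(i,j)\in A$ write $u_x=(u_i,j)$ and $v_x=(v_i,j+1)$, and let $U=\{u_x:x\in A\}$ and
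$V=\{v_x:x\in A\}$. The edges of $X$ are then
$$
u_x\sim u_{x+g}~\text{(\emph{rim edges})},\quad
v_x\sim v_{x+h}~\text{(\emph{hub edges})},\quad
u_x\sim v_x\sim u_{x+c}~\text{(\emph{spokes})}.
$$
The edges of each kind form disjoint cycles, the \emph{rim}, \emph{hub} and \emph{spoke
cycles}. Their lengths are the even numbers $|g|$, $|h|$ and $2|c|$, where $|x|$ denotes the
order of $x$. If $2h=0$, a hub edge is regarded as a cycle of length $2$. A $2$-path is
\emph{straight} if its two edges are of the same kind.

Let $\pi$ be the permutation sending each vertex to its antipode on its rim or hub cycle.
It commutes with every automorphism that preserves the set of spokes. If $k$ is odd and
$2kA=0$, then
\begin{equation}\label{eq:pi}
\pi(u_x)=u_{x+kg}\quad\text{and}\quad\pi(v_x)=v_{x+kh}.
\end{equation}

\subsection{Translations and the reflection}
The group $A$ acts on $X$ by translating subscripts. We write this action as $w\mapsto w+x$
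and regard $A$ as a subgroup of $G$. The translation by $b$ is $\beta$. The reflection
$$
\tau:\ u_x\mapsto u_{-x},\quad v_x\mapsto v_{-x-c}
$$
is also an automorphism, and it inverts $A$. The group $D=A\sg{\tau}$ consists of expected
automorphisms. It is transitive on the spokes, on the hub edges, and on the arcs (ordered
edges) of the rim cycles.

\begin{lem}\label{dichotomy}
Either $G$ preserves the set of spokes, or $X$ is vertex-transitive, arc-transitive and
tetravalent. In particular, the latter holds whenever $X$ is edge-transitive.
\end{lem}
\begin{proof}
An automorphism that maps a spoke to another kind of edge moves a vertex from one of $U,V$
to the other. Then $X$ is vertex-transitive, and so tetravalent. The $G$-orbit of the
spokes forms a regular spanning subgraph of valency greater than $2$. It thus contains both
a rim edge and a hub edge, and hence all edges. As $D$ reverses the rim edges, $X$ is
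arc-transitive.
\end{proof}

\subsection{The null space}
For an $n$-th root of unity $\zeta$ put $p=p(\zeta)=\zeta+\zeta^{-1}$ and
$q=q(\zeta)=\zeta^r+\zeta^{-r}$. Let $Z$ be the set of those $\zeta$ for which
\begin{equation}\label{eq:Z}
pq=(1+\zeta^a)(1+\zeta^{-a}).
\end{equation}
It contains $1$ and is closed under Galois conjugation.

\begin{lem}\label{types}
Each $\zeta\in Z$ is of one of the following types:
\begin{enumerate}[{\rm (1)}]
\item $\zeta^r=\zeta^{\pm1}$ and $\zeta^a=\zeta^{\pm2}$, with independent signs;
\item $\zeta^a=-1$;
\item $\zeta^a$ has order $5$, one of $\zeta^{r+1},\zeta^{r-1}$ has order $6$, and the other
has order $10$.
\end{enumerate}
Moreover, at least one of the functions $p,q$ has no zero in $Z$.
\end{lem}
\begin{proof}
Equation~\eqref{eq:Z} says that the real parts of $\xi_1=\zeta^{r+1}$, $\xi_2=\zeta^{r-1}$ and
$\xi_3=-\zeta^a$ add up to $1$. If $\xi_1=1$ or $\xi_2=1$, it reduces to
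$\re\zeta^2=\re\zeta^a$, and we have type~(1). If $\xi_3=1$, we have type~(2). Otherwise
Lemma~\ref{cosines} applies. Note that $\zeta^2=\xi_1/\xi_2$.

If $\xi_1$ and $\xi_2$ have the same order $e\in\{6,10\}$, then $\zeta^e=(\xi_1/\xi_2)^{e/2}=1$.
So $\xi_3^e=1$, which Lemma~\ref{cosines} does not allow. If their orders are $4$ and $6$, then
$\zeta$ has order $24$ and $\zeta^a$ has order $3$. The powers of $\zeta$ of order $3$ or $6$
have even exponents, so $n$ and $a$ are even and $r$ is odd, contrary to \eqref{eq:nonbip}.
Only type~(3) remains.

Finally, suppose that $p(\zeta)=q(\eta)=0$ with $\zeta,\eta\in Z$. By \eqref{eq:Z},
$\zeta^2=\zeta^a=-1$ and $\eta^{2r}=\eta^a=-1$. The first pair of equations gives $4\mid n$ and
$a\equiv2\pmod4$. By the second, $2r$ and $a$ are both odd multiples of half the order of
$\eta$. Hence $r$ is odd, again contrary to \eqref{eq:nonbip}.
\end{proof}

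Let $E$ be the matrix of the orthogonal projection onto the null space of the adjacency
matrix of $X$. It is real and symmetric, and $E(\sigma w,\sigma w')=E(w,w')$ for all
$\sigma\in G$.

\begin{lem}\label{projection}
Suppose that $X$ is edge-transitive, and let $\delta$ be the common value of the diagonal
entries of $E$. Then $E(u_c,u_0)=E(v_c,v_0)>-\delta/3$.
\end{lem}
\begin{proof}
The characters of $A$ are $\chi(i,j)=\zeta^i\varepsilon^j$, where $\zeta^n=1$ and
$\varepsilon=\pm1$. The space of complex functions on $\vertex(X)$ is the orthogonal sum, over
all $\chi$, of the planes of functions $u_x\mapsto\lambda\chi(x)$, $v_x\mapsto\lambda'\chi(x)$.
On such a plane the adjacency matrix acts as the Hermitian matrix
$$
M=\begin{pmatrix}\varepsilon p&1+\zeta^{-a}\\ 1+\zeta^a&\varepsilon q\end{pmatrix},
$$
which is singular exactly when $\zeta\in Z$. In that case $pq\ge0$, so $p+q\ne0$ by the last
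part of Lemma~\ref{types}. The projection onto the kernel of $M$ is then
$I-M/\operatorname{tr}M$. Its diagonal entries are $(1-\kappa)/2$ and $(1+\kappa)/2$, where
\begin{equation}\label{eq:kappa}
\kappa=\kappa(\zeta)=\frac{p-q}{p+q}
=-\frac{\zeta^{r+1}-1}{\zeta^{r+1}+1}\cdot\frac{\zeta^{r-1}-1}{\zeta^{r-1}+1}.
\end{equation}
Therefore, for $x=(i,0)$,
\begin{equation}\label{eq:E}
2nE(u_x,u_0)=\sum_{\zeta\in Z}(1-\kappa)\zeta^i,\qquad
2nE(v_x,v_0)=\sum_{\zeta\in Z}(1+\kappa)\zeta^i.
\end{equation}
Taking $i=0$ gives $\sum_Z\kappa=0$ and $2n\delta=|Z|$.

Consider the sums $\sum_Z\kappa$ and $\sum_Z\kappa\zeta^a$. Roots of type~(1) contribute
nothing, since $\kappa=0$ for them. Roots of type~(3) satisfy $\zeta^{60}=1$, so they are
permuted by $\zeta\mapsto\zeta^{11}$. This map inverts sixth roots of unity and fixes tenth
roots of unity. It therefore fixes $\zeta^a$ and, by \eqref{eq:kappa}, changes the sign of
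$\kappa$. So the roots of type~(3) contribute $0$ to both sums. For the roots of type~(2) we
have $pq=0$, and by Lemma~\ref{types} it is always the same factor that vanishes. Hence
$\kappa$ is constantly $1$ or constantly $-1$ on them. Since $\sum_Z\kappa=0$, there are no
roots of type~(2). It follows that $\sum_Z\kappa\zeta^a=0$.

By \eqref{eq:E}, the entries $E(u_c,u_0)$ and $E(v_c,v_0)$ now have the same value $\omega$, and
$$
2n(\delta+3\omega)=\sum_{\zeta\in Z}(1+3\zeta^a)=\sum_{\zeta\in Z}\bigl(1+3T(\zeta^a)\bigr).
$$
As $\zeta^a\ne-1$, a term of the last sum is negative only if $\zeta^a$ has order $3$; see
\eqref{eq:T}. Then $\zeta$ has type~(1), so $\zeta^2$ has order $3$. There are at most four such
terms, each equal to $-\frac12$, whereas $\zeta=1$ contributes $4$. Thus $\delta+3\omega>0$.
\end{proof}

\subsection{Edge-transitive covers}
The following lemma is the main step of the proof.

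\begin{lem}\label{structure}
If $X$ is edge-transitive, then at least one of the following holds.
\begin{enumerate}[{\rm (I)}]
\item $G$ preserves the set of straight $2$-paths, and hence the set of all rim, hub and
spoke cycles.
\item After replacing $g$ by $-g$ and $h$ by $-h$ where necessary, each element of $G$
preserves or reverses the orientation
\begin{equation}\label{eq:orient}
u_x\to u_{x+g},\qquad v_x\to v_{x+h},\qquad u_x\to v_x\to u_{x+c}.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
Let $w_1,\ldots,w_4$ be the neighbors of a vertex. The rows of $E$ lie in the null space, so
the matrix $(E(w_i,w_j))$ has zero row sums. By Lemma~\ref{four}, $E(w_1,w_2)=E(w_3,w_4)$. Call
this number the \emph{weight} of the pairing $\{w_1,w_2\},\{w_3,w_4\}$. The three pairings at
a vertex have weights adding up to $-\delta$. Since $G$ preserves weights, the multiset of
these three weights is the same at every vertex.

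By Lemma~\ref{projection}, the pairing given by the two straight $2$-paths has the same weight
$\omega$ at every vertex, and $3\omega\ne-\delta$. So $\omega$ occurs once or twice in the
multiset. If it occurs once, then (I) holds.

If it occurs twice, then each vertex has a unique pairing of weight other than $\omega$, and
$G$ permutes these pairings. They match each spoke with an edge of another kind. Choose the
signs of $g$ and $h$ so that $v_0$ is paired with $u_g$ at $u_0$, and $u_c$ is paired with $v_h$
at $v_0$. By translation, the pairing at any vertex then separates its out-neighbors in
\eqref{eq:orient} from its in-neighbors. Thus an automorphism either preserves the directions
of all four edges at a vertex or reverses all four. As $X$ is connected, (II) follows.
\end{proof}

We shall use this together with a counting principle.

\begin{lem}\label{count}
Suppose that $X$ is edge-transitive. Let $\mathcal F$ be a $G$-invariant set of cycles and let
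$w$ be a vertex. Then the two straight $2$-paths with middle vertex $w$ lie in equally many
members of $\mathcal F$.
\end{lem}
\begin{proof}
Number the edges at $w$. For $i\ne j$ let $N_{ij}$ count the members of $\mathcal F$ containing
edges $i$ and $j$, and put $N_{ii}=0$. Each row sum counts the members through one edge, so
Lemma~\ref{four} applies.
\end{proof}

\begin{lem}\label{squares}
If $X$ is edge-transitive, then $2c$, $4g$ and $4h$ are non-zero. If in addition $r=\pm1$, then
{\rm (I)} holds.
\end{lem}
\begin{proof}
For $x\in A$ let $[x]$ be $1$ if $x=0$ and $0$ otherwise, and put $\nu(x)=[c+2x]+[c-2x]$. The
$4$-cycles through a $2$-path correspond to the further common neighbors of its ends. So
Lemma~\ref{count}, applied to the $4$-cycles at $u_0$ and at $v_0$, gives
\begin{equation}\label{eq:squares}
[4g]+\nu(g)=[2c]+\nu(h),\qquad[4h]+\nu(h)=[2c]+\nu(g).
\end{equation}
Here the left sides belong to the rim and the hub $2$-path, and the right sides to the spoke
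$2$-paths. Adding, we get $[4g]+[4h]=2[2c]$. Hence if one of $2c,4g,4h$ vanishes, all do. Then
$n=4$ and $a=2$, and $r$ is odd because $X$ is tetravalent. This contradicts \eqref{eq:nonbip}.

Let $r=\pm1$. Then $a\ne\pm2$ by Proposition~\ref{basic}, so all terms in \eqref{eq:squares}
vanish and no straight $2$-path lies in a $4$-cycle. Every other $2$-path does, since a spoke
and its translate by $g$ span a $4$-cycle. This proves (I).
\end{proof}

\begin{lem}\label{hexagons}
If $X$ is edge-transitive, then $2r=\pm2$.
\end{lem}
\begin{proof}
Suppose not, so that $2g\ne\pm2h$. We go through the two cases of Lemma~\ref{structure}.
\medskip

\noindent{\bf Case 1.} (I) holds.
\medskip

Let $\mathcal F$ consist of the hexagons that are straight at two opposite vertices and nowhere
else. Both spokes at $u_0$ lie in two members of $\mathcal F$, namely
$$
(v_{-c},\,u_0,\,v_0,\,v_y,\,u_y,\,v_{y-c}),\qquad y=\pm h.
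$$
By Lemma~\ref{count}, at least two members contain the path $(u_{-g},u_0,u_g)$. Such a hexagon
continues from $u_g$ along a spoke, two hub edges and a spoke. Its hub edges lead from $v_g$ or
$v_{g-c}$ to $v_{-g}$ or $v_{-g-c}$. As $2g\ne\pm2h$, they lead from $v_g$ to $v_{-g-c}$ or from
$v_{g-c}$ to $v_{-g}$. Thus
$$
2g+2\varepsilon h=\varepsilon'c
$$
for a pair of signs $(\varepsilon,\varepsilon')$, which determines the hexagon. But two
different equations of this form imply $2c=0$, $4h=0$ or $4g=0$, contrary to
Lemma~\ref{squares}.
\medskip

\noindent{\bf Case 2.} (II) holds.
\medskip

Choose the signs of $g$ and $h$ as in (II). Describe a directed path by the kinds of its edges,
writing $\word R$, $\word H$ and $\word S$ for rim, hub and spoke. The eight directed $3$-paths
from $u_0$ and the eight from $v_0$ end as follows.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc|cccc}
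\text{from }u_0&\word{RRR}&\word{RSS},\,\word{SSR}&\word{SHS}
&\word{RRS}&\word{RSH}&\word{SHH}&\word{SSS}\\
&u_{3g}&u_{g+c}&u_{h+c}&v_{2g}&v_{g+h}&v_{2h}&v_c\\ \hline
\text{from }v_0&\word{HHH}&\word{HSS},\,\word{SSH}&\word{SRS}
&\word{SRR}&\word{HSR}&\word{HHS}&\word{SSS}\\
&v_{3h}&v_{h+c}&v_{g+c}&u_{c+2g}&u_{c+g+h}&u_{c+2h}&u_{2c}
\end{array}
$$

Let $\mathcal F$ be the $G$-invariant set of hexagons formed by two directed $3$-paths with the
same initial and the same terminal vertex. The member formed by $\word{HSS}$ and $\word{SSH}$
contains both spokes at a vertex of $U$. By Lemma~\ref{count}, some member contains two
consecutive rim edges, and so one of its two directed paths is $\word{RRR}$, $\word{RRS}$ or
$\word{SRR}$. The other path differs from it in the first and in the last edge, so it is
$\word{SHS}$, $\word{SHH}$ or $\word{HHS}$, respectively. Since $2g\ne2h$, only the first
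possibility can occur. This and the same argument at a vertex of $V$ give
\begin{equation}\label{eq:three}
3g=h+c\quad\text{and}\quad3h=g+c.
\end{equation}
We show that $\G$ is then stable, which is the desired contradiction.

By \eqref{eq:three}, the element $e=g-h$ has order $4$, and $c=2g+e$. In particular $4\mid n$,
and $a$ and $r$ have opposite parities. So $r$ is even by \eqref{eq:nonbip}. The first
coordinate $\pm n/4$ of $e$ is therefore odd. It follows that $4$ divides the order of $y=3g$
but not that of $z=3h$. Moreover, $g$ and $h$ generate $A$ since $r$ is even, so
$b=3b\in\sg{y,z}$.

The elements $2g$, $g+h$, $2h$, $c$ are the four distinct members of $2g+\sg e$. The table and
\eqref{eq:three} now show that, for any vertex $w$, the vertices reached from $w$ by two directed
$3$-paths are exactly those in $P(w)=\{w+y,w+z\}$. Let $\sigma\in G$ preserve the orientation.
Then $\sigma(P(w))=P(\sigma(w))$. Since $2y\ne2z$, we have $P(w+y)\cap P(w+z)=\{w+y+z\}$, and so
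$$
\sigma(w+y+z)=\sigma(w)+y+z\quad\text{for all }w.
$$
Suppose that $\sigma(w+y)=\sigma(w)+z$ for some $w$. Then $\sigma(w+y+z)=\sigma(w+y)+y$, which
forces $\sigma(w+2y)=\sigma(w+y)+z$. Continuing, we get $\sigma(w+iy)=\sigma(w)+iz$ for all
$i\ge0$. This is impossible, as $y$ and $z$ have different orders. Hence $\sigma$ commutes with
the translations by $y$ and $z$, and so with $\beta$. The reflection $\tau$ reverses the
orientation and also commutes with $\beta$. Thus $\beta$ is central in $G$, and $\G$ is stable by
Proposition~\ref{expected}.
\end{proof}

\section{Proof of case (i) of Theorem~\ref{main}}\label{sec:proof1}
Let $n$ be odd. Then $ng=nh=b$, so $\pi=\beta$ by \eqref{eq:pi}. An unexpected automorphism
therefore cannot preserve the set of spokes, and $X$ is arc-transitive by Lemma~\ref{dichotomy}.
Now $r=\pm1$ by Lemma~\ref{hexagons}, and (I) holds by Lemma~\ref{squares}.

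Take $\sigma\in G$ fixing $u_0$ and mapping $u_g$ to $v_0$. By (I), it interchanges the rim cycle
and the spoke cycle through $u_0$. Both thus have length $2n$, so $\sg c=\Z_n\times\{0\}=\sg{2g}$.
The common vertices of the two cycles are $u_{2ig}$ ($i\in\Z_n$), and $\sigma$ permutes them.
Write $a=2d$ with $d\in\Z_n$. Two steps along the rim cycle change $i$ by $\pm1$, and two steps
along the spoke cycle change it by $\pm d$. Lemma~\ref{swap} gives $d^2=\pm1$. As $\G$ has no
twins, $d\ne\pm1$ by Proposition~\ref{basic}, and hence $n\ge5$. So $\G$ lies in W3.\qed

\section{Proof of case (ii) of Theorem~\ref{main}}\label{sec:proof2}
In this section we add the following to our standing assumptions.

\begin{hypo}\label{hypo}
$n=2m$, and $X$ is not edge-transitive.
\end{hypo}

By Lemma~\ref{dichotomy}, $G$ preserves the spokes. These are exactly the edges between $U$ and
$V$, and $X$ is connected, so each automorphism preserves or interchanges $U$ and $V$. Let $G_0$ be
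the setwise stabilizer of $U$. It is a normal subgroup of $G$ containing $D$. The next three
lemmas cover all possibilities and together prove case (ii).

\begin{lem}
Under Hypothesis~\ref{hypo}, if $a=m$, then $\G$ is isomorphic to a member of W1, W7 or W8.
\end{lem}
\begin{proof}
If $m$ is even, then $\G$ lies in W1. Let $m$ be odd. The spoke cycles have length $4$, and the
translation by $c$ is their antipodal map. So $G$ commutes with this translation as well as with
$\pi$. By \eqref{eq:pi} with $k=m$,
$$
\beta(w)=\begin{cases}\pi(w)&\text{if $w\in V$ and $r$ is even},\\
\pi(w)+c&\text{otherwise}.\end{cases}
$$
An unexpected automorphism $\sigma$ does not commute with $\beta$. Hence $r$ is even and $\sigma$
interchanges $U$ and $V$.

The spoke cycles are indexed by $A/\sg c\cong\Z_m\times\Z_2$. We identify this group with $\Z_{2m}$
so that $g$ corresponds to $1$. Then $h$ corresponds to some $k\equiv r\pmod m$. Rim edges join
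spoke cycles whose indices differ by $\pm1$, and hub edges join those whose indices differ by
$\pm k$. As $\sigma$ interchanges these two kinds of edges, Lemma~\ref{swap} gives
$r^2\equiv\pm1\pmod m$. If $r\equiv\pm1\pmod m$, then $r=\pm(m-1)$ and we obtain W7. Otherwise we
obtain W8.
\end{proof}

\begin{lem}
Under Hypothesis~\ref{hypo}, if $a\ne m$ and $G_0\ne D$, then $\G$ is isomorphic to a member of
W4, W5 or W6.
\end{lem}
\begin{proof}
Since $D$ is transitive on the arcs of the rim cycles, some $\sigma\ne1$ in $G_0$ fixes $u_0$ and
$u_g$. It then fixes $u_x$ for all $x$ in $K=\sg g$, a subgroup of index $2$ in $A$. As $2c\ne0$,
each vertex is determined by its two neighbors along spokes. So $\sigma$ moves a vertex of $U$ and
a vertex of $V$. We shall use the following observation, valid for all $x,y,t\in A$:
\begin{equation}\label{eq:pm}
\text{if $x\ne y$ and $\{x+t,x-t\}=\{y+t,y-t\}$, then $t$ has order $4$.}
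\end{equation}
Indeed, in this situation $x-y=2t=-2t$.
\medskip

\noindent{\bf Case 1.} $a$ is even.
\medskip

Then $r$ is even by \eqref{eq:nonbip}, so $c\in K$ and $h\notin K$. For $x\in K$, both spoke
neighbors of $v_x$ are fixed, and hence so is $v_x$. The hub neighbors of a moved vertex of $V$ are
therefore fixed, and $h$ has order $4$ by \eqref{eq:pm}. Thus $r=\pm n/4$. As $r$ is even, we
obtain W5.
\medskip

\noindent{\bf Case 2.} $a$ is odd.
\medskip

Now $c\notin K$. If $u_x$ is moved, then the vertices $u_{x\pm c}$ at distance two from it on its
spoke cycle are fixed. By \eqref{eq:pm}, $c$ has order $4$, so $4\mid n$ and $a=\pm n/4$. If $r$ is
odd, we obtain W6 for $n>4$, and the graph $R_4(1,1)$ of W4 for $n=4$.

Suppose that $r$ is even, so that $h\notin K$, and let $x\in K$. Both $u_x$ and $u_{x+h+c}$ are
fixed. Hence $\sigma(v_x)=v_{x-ic}$ and $\sigma(v_{x+h})=v_{x+h+jc}$ for some $i,j\in\{0,1\}$. These
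images are adjacent, so $(i+j)a\in\{0,-2r\}$. Reducing modulo $4$ gives $i=j=0$. Thus $\sigma$ fixes
$V$ pointwise, a contradiction.
\end{proof}

\begin{lem}
Under Hypothesis~\ref{hypo}, if $a\ne m$ and $G_0=D$, then $\G$ is isomorphic to a member of W9.
\end{lem}
\begin{proof}
An unexpected automorphism $\sigma$ lies outside $D=G_0$, so it interchanges $U$ and $V$. It
normalizes $D$. It also normalizes $A=\sg{g,g+b}$, which is the subgroup generated by the elements
of $D$ of order greater than $2$. Hence $\sigma(w+x)=\sigma(w)+\psi(x)$ for some $\psi\in\aut(A)$.
Following the rim, hub and spoke cycles, we find
$$
\psi(g)=\pm h,\qquad\psi(h)=\pm g,\qquad\psi(c)=\pm c.
$$
The translations that preserve each side of the bipartition of $X$ form the subgroup
$\Z_n\times\{0\}$, so $\psi$ preserves this subgroup. Also $\psi(b)\ne b$, because $\sigma$ is
unexpected. Therefore $\psi(b)=(m,1)$, and $\psi(i,j)=(ki+jm,j)$ for a unit $k$ of $\Z_n$. The three
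equations become
$$
k+m=\pm r,\qquad kr+m=\pm1,\qquad ka=\pm a.
$$
As $k$ is odd, the first two give $k^2=\pm1$. The third gives $k^2a=a$, and $2a\ne0$, so $k^2=1$.
Choose $s\in\{k,-k\}$ with $sa=-a$. Then $s^2=1$ and $r=\pm(m-s)$. After changing the sign of $a$ if
necessary, we have $0<a<m$ and obtain W9.
\end{proof}

\section{Proof of case (iii) of Theorem~\ref{main}}\label{sec:proof3}
Let $n=2m$ and let $X$ be edge-transitive. By Lemma~\ref{hexagons}, $r=\pm1$ or $r=\pm(m-1)$.

If $r=\pm1$, then (I) holds by Lemma~\ref{squares}, so the spoke cycles have the same length $n$ as
the rim cycles. Then $a$ has order $m$ in $\Z_n$ and is even, contrary to \eqref{eq:nonbip}. Hence
$r=\pm(m-1)$. Since $a\ne m$ by Lemma~\ref{squares}, the graph $\G$ lies in W4. (The family W2 is
contained in W4, because $m+1=-(m-1)$ in $\Z_n$.) This completes the proof of
Theorem~\ref{main}.\qed

\end{document}
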